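\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title{\textbf{The least number of periodic solutions of nonresonant parabolic equations on $\R^N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t=\Delta u+f(t,x,u)$ on $\R^N$, where $f$ is an asymptotically linear Carath\'eodory function, $T$-periodic in time and dissipative for large $|x|$. A $T$-periodic solution exists as soon as the linearization at infinity has no nonzero one. If $f$ also has a nonresonant linearization at zero, we find the least possible number of nontrivial $T$-periodic solutions. It depends only on the numbers $m_0$, $m_\infty$ of Floquet multipliers of the two linearizations in $(1,\infty)$. For $N=1$ it is $2|m_0-m_\infty|$. For $N\ge2$ it is $0$, $1$, $2$ or $3$, and it is positive exactly when $m_0-m_\infty$ is odd or just one of $m_0$, $m_\infty$ is zero.
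\end{abstract}

\section{Introduction}

The subject of this paper is the periodic problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_t=\Delta u+f(t,x,u),\quad x\in\R^N,\ t\in\R,\\
u(t+T)=u(t)\in L^2(\R^N),\quad t\in\R,
\end{array}\right.
\end{equation}
where $f$ is $T$-periodic in $t$, measurable in $(t,x)$ and continuous in $u$. Solutions are understood in the weak sense described in Section 2.

For bounded domains such problems have a long history; see e.g. Brezis and Nirenberg \cite{BN}, Hirano \cite{Hi} and Hess \cite{He}. The work closest to ours is that of \'Cwiszewski and {\L}ukasiak \cite{CL}, who treated $\R^N$ by combining averaging with the tail estimates of Wang \cite{W} and Prizzi \cite{Pr}; see also \cite{CL3} for Kato--Rellich potentials and \cite{CL2} for resonance. In \cite{CL} the function $f$ is Lipschitz in $u$ and H\"older in $t$, its difference quotients in $u$ are at most $-a+b(x)$ with $a>0$, $b\in L^p$, and $f/u\to\omega(t,x)$ as $|u|\to\infty$. Theorem 1.1 of \cite{CL} gives a solution of \eqref{P} if none of the equations $u_t=\lambda(\Delta u+\omega u)$, $0<\lambda\le1$, has a nonzero $T$-periodic solution and $\mathrm{Ker}(\Delta+\widehat\omega)=\{0\}$, where $\widehat\omega$ is the time average. Theorem 1.2 of \cite{CL} gives one nontrivial solution if the same is required at $u=0$ and the Morse indices of the two averaged operators have different parity.

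We show that only the condition with $\lambda=1$ is needed. We also settle whether parity is needed. The question arises because in autonomous problems it suffices that the two indices be different, by results of Amann and Zehnder \cite{AZ} and, on $\R^N$, of Prizzi \cite{Pr}.

Put $Q:=(0,T)\times\R^N$; functions on $Q$ are extended periodically in time. Fix $p\in[1,\infty)$ with $p>N/2$ and let
$$\cP_0:=L^\infty(0,T;L^p(\R^N)),\qquad \cP:=\cP_0+L^\infty(Q).$$
For $V\in\cP$ let $M_V:u(0)\mapsto u(T)$ be the monodromy operator in $L^2(\R^N)$ of
\begin{equation}\label{L}
u_t=\Delta u+V(t,x)u .
\end{equation}
Throughout the paper we fix $\beta\in L^\infty(Q)$ such that the spectral radius
$$\rho:=r(M_\beta)\quad\text{satisfies}\quad\rho<1.$$
A negative constant will do, and so will a function of $t$ with negative mean. We assume that, for a.e. $(t,x)$ and all $u\neq0$,
\begin{equation}\label{F}
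-l(t,x)|u|-g_0(t,x)\le f(t,x,u)\sgn u\le(\beta(t,x)+b(t,x))|u|+g_0(t,x)
\end{equation}
with some nonnegative $l\in\cP$, $b\in\cP_0$ and $g_0\in L^2(Q)$.

A potential $V\in\cP$ is \emph{admissible} if $V\le\beta+b$ for some $b\in\cP_0$. It is \emph{nonresonant} if \eqref{L} has no nonzero $T$-periodic solution. For admissible $V$, let $m(V)$ be the total algebraic multiplicity of the eigenvalues of $M_V$ in $(1,\infty)$; it is finite by Lemma \ref{split}. If $V$ does not depend on time, $m(V)$ counts the positive eigenvalues of $\Delta+V$.

\begin{theorem}\label{T1}
For admissible potentials $\omega_-\le\omega_+$ the following are equivalent.

{\em(a)} Every measurable $V$ with $\omega_-\le V\le\omega_+$ is nonresonant.

{\em(b)} Problem \eqref{P} has a solution whenever $f$ satisfies \eqref{F} and, a.e. in $Q$,
$$\omega_-\le\liminf_{|u|\to\infty}\frac{f(t,x,u)}u\le\limsup_{|u|\to\infty}\frac{f(t,x,u)}u\le\omega_+ .$$
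In particular, \eqref{P} has a solution if \eqref{F} holds and $f/u$ tends to a nonresonant potential as $|u|\to\infty$.
\end{theorem}

The other two theorems concern equations having the trivial solution. We then suppose that
\begin{equation}\label{F0}
\eqref{F}\text{ holds with }g_0=0,\quad \lim_{u\to0}\frac{f(t,x,u)}u=\alpha(t,x),\quad \lim_{|u|\to\infty}\frac{f(t,x,u)}u=\omega(t,x)
\end{equation}
a.e. in $Q$. If $N=1$, put $n(\alpha,\omega):=2|m(\alpha)-m(\omega)|$. If $N\ge2$, define $n(\alpha,\omega)$ by the table
$$\begin{array}{l|ccc}
 & m(\omega)=0 & m(\omega)\text{ odd} & m(\omega)>0\text{ even}\\ \hline
m(\alpha)=0 & 0&2&3\\
m(\alpha)\text{ odd} & 2&0&1\\
m(\alpha)>0\text{ even} & 3&1&0
\end{array}$$

\begin{theorem}\label{T2}
Let $f$ satisfy \eqref{F0} with nonresonant $\alpha$ and $\omega$.

{\em(i)} If exactly one of $m(\alpha)$, $m(\omega)$ is zero, \eqref{P} has a positive and a negative solution.

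{\em(ii)} If exactly one of them is positive and even, \eqref{P} has a sign-changing solution.

{\em(iii)} If $N=1$, \eqref{P} has at least $2|m(\alpha)-m(\omega)|$ nontrivial solutions.

\noindent Thus \eqref{P} always has at least $n(\alpha,\omega)$ nontrivial solutions.
\end{theorem}

This bound is attained in every dimension and for every pair of linearizations.

\begin{theorem}\label{T3}
For any admissible nonresonant $\alpha$ and $\omega$ there is $f$, Lipschitz in $u$ and satisfying \eqref{F0}, such that \eqref{P} has exactly $n(\alpha,\omega)$ nontrivial solutions.
\end{theorem}

\begin{remark}
(a) The standing assumptions of \cite{CL}, where $p>2$ and $p\ge N$, imply \eqref{F} with $\beta=-a$. Under them the Cauchy problem has a strong solution for data in $H^1$ (see \cite[Section 4]{CL}), and weak solutions are unique. Hence our periodic solutions then lie in $C(\R,H^2)\cap C^1(\R,L^2)$, and Theorem \ref{T1} contains \cite[Theorem 1.1]{CL}. For the second theorem of \cite{CL} see Remark \ref{last}.

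(b) The gain is real even for smooth data. Take $V_0\in-1+C_c^\infty(\R^N)$ with a ground state $\psi>0$ satisfying $\Delta\psi+V_0\psi=0$, and $0\ne w\in C_c^\infty(\R^N)$. Put
$$\phi:=\psi\, e^{\eps w\sin(2\pi t/T)},\qquad \omega:=(\phi_t-\Delta\phi)/\phi+\eps^2|\nabla w|^2/2 .$$
Then $\widehat\omega=V_0$, so \cite{CL} does not apply. However $M_\omega\psi\ge\psi$ and $M_\omega\psi\ne\psi$. By Section 4, for small $\eps\ne0$ the principal eigenvalue of $M_\omega$ exceeds $1$ and the rest of the spectrum lies in the open unit disc. So $\omega$ is nonresonant.

(c) One cannot allow $\rho=1$. Let $f=h(x)-u^3/(1+u^2)$, where $h\in L^2$ has Fourier transform $|\xi|^{1/4-N/2}\mathbf 1_{\{|\xi|<1\}}$. Here $\omega=-1$, and \eqref{F} holds with $\beta=b=0$. The time average $\bar u$ of a solution would satisfy $\Delta\bar u+h\in L^1$. Its Fourier transform would then exceed $\frac12|\xi|^{-7/4-N/2}$ in modulus near $0$, which is impossible in $L^2$.

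(d) The Amann--Zehnder condition $m(\alpha)\ne m(\omega)$ therefore suffices for periodic problems if $N=1$. It does not suffice in any higher dimension, even when $\alpha$ and $\omega$ are independent of time.
\end{remark}

We use neither averaging nor uniqueness for the nonlinear Cauchy problem. A solution is regarded as an eigenfunction of $M_V$, where $V$ is essentially $f/u$ and ranges over a compact convex set. The main step towards Theorem \ref{T3} is to decide which nonresonant potentials can be deformed into each other. For $N\ge2$ there turn out to be only three classes, because a potential can quickly carry the value of a solution from one point to another while hardly affecting it elsewhere. A deformation is then converted into a nonlinearity by letting its parameter vary slowly with $\log|u|$.

Section 2 collects the tools. Sections 3 and 4 treat compactness and spectral properties of \eqref{L}. Section 5 classifies nonresonant potentials, and Section 6 constructs an equation with a single nontrivial solution. The three theorems are proved in Section 7.

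\section{Preliminaries}

\noindent{\bf Notation.} By $\|\cdot\|$ and $(\cdot,\cdot)$ we denote the norm and the inner product of $L^2=L^2(\R^N)$. Put
$$\cV:=L^2(0,T;H^1),\quad \cV':=L^2(0,T;H^{-1}),\quad \cW:=\{u\in\cV\mid u_t\in\cV'\}.$$
Then $\cW\subset\cE:=C([0,T],L^2)\cap\cV\subset L^{2+4/N}(Q)$ continuously. By the Aubin--Lions lemma, $\cW$ embeds compactly in $L^2((0,T)\times B)$ for every ball $B$. A solution is a function $u\in\cW$ satisfying the equation in $\cV'$, and it is periodic if $u(0)=u(T)$. The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\int_{\R^N}|W|v^2\,dx\le C\|W\|_{L^p}\|\nabla v\|^{N/p}\|v\|^{2-N/p},\qquad v\in H^1.
\end{equation}
Hence, for $0\le l\in\cP$ and $\eps>0$, one has $\int l(t)v^2\le\eps\|\nabla v\|^2+C_\eps\|v\|^2$. In particular, multiplication by $l^{1/2}$ is bounded from $\cV$ to $L^2(Q)$ and from $L^2(Q)$ to $\cV'$.

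\medskip\noindent{\bf Degree of linear maps.} If $K$ is a compact linear operator in a real Banach space and $I-K$ is injective, $\deg(I-K)=\pm1$ is the Leray--Schauder degree on the unit ball. It is homotopy invariant and multiplicative, and for $K$ of finite rank it is the sign of $\det(I-K)$ (see \cite{GD}).

\begin{lemma}\label{deg}
Let $M=A+C$, where $r(A)<1$, $C$ is compact and $I-M$ is injective. Then $\deg(I-(I-A)^{-1}C)=(-1)^m$, where $m$ is the total algebraic multiplicity of the eigenvalues of $M$ in $(1,\infty)$.
\end{lemma}
\begin{proof}
Let $P$ be the finite rank spectral projection for these eigenvalues and $M':=M(I-P)$. The maps $(I-\theta A)^{-1}(I-\theta M')$, $\theta\in[0,1]$, are injective compact perturbations of $I$, so they have degree $1$. Now $I-(I-A)^{-1}C=(I-A)^{-1}(I-M')(I-MP)$ and $\deg(I-MP)=(-1)^m$.
\end{proof}

\noindent{\bf Positive operators.} A bounded operator $B$ on $L^2(D)$ is \emph{positivity improving} if $(Bv,w)>0$ for all nonzero $v,w\ge0$. We use the Krein--Rutman theorem in the following form (see \cite[Chapter V, \S5]{Sch}).

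\begin{proposition}\label{KR}
Let $B$ be positivity improving, with essential spectral radius less than $r(B)$. Then $r(B)$ is an algebraically simple eigenvalue and the only spectral point of modulus $r(B)$. Both $B$ and $B^*$ have a.e. positive eigenfunctions for it.
\end{proposition}

\section{Continuity and compactness for the linear equation}

Let $1\le l\in\cP$. On the set $\{V\mid|V|\le l\}$, convergence $V_n\to V$ will mean that $V_n/l\to V/l$ weakly$^*$ in $L^\infty(Q)$. This makes the set compact and metrizable. Convergence a.e. implies $V_n\to V$. Conversely, by Fatou's lemma, $V_n\to V$ implies
\begin{equation}\label{Fatou}
\liminf V_n\le V\le\limsup V_n\quad\text{a.e.}
\end{equation}
By Lions' theorem \cite{LM}, for $v\in L^2$ and $g\in\cV'$ the problem $u_t=\Delta u+Vu+g$, $u(0)=v$, has a unique solution $S_V(v,g)$, and
\begin{equation}\label{Lions}
\|S_V(v,g)\|_{\cW}\le C(\|v\|+\|g\|_{\cV'})
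\end{equation}
with one constant for all $|V|\le l$. Testing with $u^-$ shows that nonnegative data give nonnegative solutions. Since $S_{\bar V}(v,g)-S_V(v,g)=S_{\bar V}(0,(\bar V-V)S_V(v,g))$, it follows that
\begin{equation}\label{comp}
|S_V(v,g)|\le S_{\bar V}(|v|,\bar g)\quad\text{if }V\le\bar V\in\cP\text{ and }|g|\le\bar g\in L^2(Q).
\end{equation}

\begin{lemma}\label{cont}
Let $V_n\to V$ and $v_n\to v$ in $L^2$. Suppose that either $g_n\to g$ in $\cV'$, or $g_n\rightharpoonup g$ in $L^2(Q)$ with $|g_n|\le\bar g\in L^2(Q)$. Then $S_{V_n}(v_n,g_n)\to S_V(v,g)$ in $\cE$.
\end{lemma}
\begin{proof}
By \eqref{Lions} and the density of $L^2(Q)$ in $\cV'$, it suffices to treat the second case with $v_n=v$. The functions $u_n:=S_{V_n}(v,g_n)$ are bounded in $\cW$, and $|u_n|\le w:=S_l(|v|,\bar g)$. Any subsequence has a further one converging to some $u$ weakly in $\cW$ and a.e. As $lw^2\in L^1(Q)$, we have $l^{1/2}(u_n-u)\to0$ in $L^2(Q)$. So $V_nu_n\rightharpoonup Vu$ in $\cV'$ and $u=S_V(v,g)$. Finally,
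$$\tfrac12\|(u_n-u)(t)\|^2+\int_0^t\|\nabla(u_n-u)\|^2\le2\int_Q(lw+\bar g)|u_n-u|\to0$$
by dominated convergence.
\end{proof}

From now on $\cK$ denotes a set of the form
$$\cK=\{V\mid-l\le V\le\beta+b\},\qquad 0\le b\in\cP_0,\quad 1+|\beta|+b\le l\in\cP .$$
It is convex and compact, and any finitely many admissible potentials lie in one such set. For $V\in\cK$ put $A_V:=M_{V-b}$ and $C_V:=M_V-A_V$.

\begin{lemma}\label{split}
{\em(i)} For $|\mu|>\rho$ the operator $\mu-A_V$ is invertible, and $(\mu,V,v)\mapsto(\mu-A_V)^{-1}v$ is continuous.

{\em(ii)} The set $\{C_Vv\mid V\in\cK,\ \|v\|\le1\}$ is relatively compact in $L^2$.

{\em(iii)} For $|\mu|>\rho$ the operator $\mu-M_V$ is Fredholm of index zero. The spectrum of $M_V$ in this region consists of isolated eigenvalues of finite multiplicity.

{\em(iv)} Let $V_n\to V$ in $\cK$, $\mu_n\to\mu$ with $|\mu|>\rho$, and $(\mu_n-M_{V_n})v_n\to w$ with $(v_n)$ bounded. Then a subsequence of $(v_n)$ converges to a solution of $(\mu-M_V)v=w$.
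\end{lemma}
\begin{proof}
By \eqref{comp}, $\|A_V^k\|\le\|M_\beta^k\|$. So the Neumann series converges uniformly in $V$, and (i) follows from Lemma \ref{cont}.

We claim that $u\mapsto bu$ is compact from $\cW$ to $\cV'$. Let $u_n\rightharpoonup0$ in $\cW$ and $b_k:=b\mathbf 1_{\{b\le k,\,|x|\le k\}}$. Then $\int_Qb_ku_n^2\to0$ for each $k$. By \eqref{GN},
$$\sup_n\int_Q(b-b_k)u_n^2\le C\|b-b_k\|_{L^{2p/(2p-N)}(0,T;L^p)}\to0\quad\text{as }k\to\infty.$$
So $b^{1/2}u_n\to0$ in $L^2(Q)$, which proves the claim. Since $C_Vv=S_{V-b}(0,bS_V(v,0))(T)$, assertion (ii) follows from \eqref{Lions}, Lemma \ref{cont} and the compactness of $\cK$. The analytic Fredholm theorem gives (iii). For (iv), write $v_n=(\mu_n-A_{V_n})^{-1}((\mu_n-M_{V_n})v_n+C_{V_n}v_n)$ and use (i), (ii).
\end{proof}

Lemma \ref{cont} and Lemma \ref{split}(iv) with $\mu_n=1$ yield the following.

\begin{corollary}\label{cpt}
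Let $V_n\in\cK$ and $g_n\to g$ in $\cV'$. Let $z_n$ be periodic solutions of $z_t=\Delta z+V_nz+g_n$ with $\|z_n(0)\|$ bounded. Then, along a subsequence, $V_n\to V$ in $\cK$ and $z_n\to z$ in $\cE$ and a.e., where $z$ is a periodic solution of $z_t=\Delta z+Vz+g$.
\end{corollary}

In applications we identify $V$ by \eqref{Fatou} on the set $\{z\ne0\}$ only, since its other values do not enter the equation.

\section{Floquet multipliers}

List the eigenvalues of $M_V$ of modulus greater than $\rho$ as $\mu_1(V),\mu_2(V),\dots$, with algebraic multiplicities and in order of nonincreasing modulus. If the list is finite, continue it with the value $\rho$. The next lemma is the usual argument for collectively compact families (cf. \cite{An}).

\begin{lemma}\label{spec}
Let $V_n\to V$ in $\cK$. Take a closed disc in $\{|\mu|>\rho\}$ whose boundary $\Gamma$ misses the spectrum of $M_V$. For large $n$ the spectral projections $P_n$ of $M_{V_n}$ for this disc are defined and have the same rank as the projection $P$ of $M_V$, and $P_n\to P$ strongly. Each $|\mu_k|$ is continuous on $\cK$.
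\end{lemma}
\begin{proof}
By Lemma \ref{split}(iii),(iv), the resolvents of $M_{V_n}$ exist and are uniformly bounded on $\Gamma$ for large $n$, and they converge strongly. So $P_n\to P$ strongly, and $\operatorname{rank}P_n\ge\operatorname{rank}P$ for large $n$. The formula
$$P_n=\frac1{2\pi i}\int_\Gamma(\mu-A_{V_n})^{-1}C_{V_n}(\mu-M_{V_n})^{-1}d\mu$$
shows that all $P_n$ map the unit ball into one compact set. If the ranks differed infinitely often, there would be unit vectors $v_n=P_nv_n$ with $Pv_n=0$. A limit point would be a unit vector with $v=Pv=0$, which is absurd. Finally, the eigenvalues of $M_{V_n}$ are uniformly bounded, and by Lemma \ref{split}(iv) their limit points in $\{|\mu|>\rho\}$ are eigenvalues of $M_V$. This gives the last assertion.
\end{proof}

On a bounded interval the simplicity of multipliers is known; see \cite{CLM}. To cover the line and singular potentials we use the exterior power method of Gantmacher and Krein \cite{GK}, with the interpretation by noncolliding paths due to Karlin and McGregor \cite{KM}.

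Let $k=1$ or $N=1$. Put $D_1:=\R^N$ and, for $N=1$, $D_k:=\{x_1<\dots<x_k\}$. Restriction of antisymmetric functions identifies $\Lambda^kL^2$ with $L^2(D_k)$. For bounded $V$, the operator $\Lambda^kM_V$ is then the monodromy of the Dirichlet problem in $D_k$ with potential $\sum_iV(t,x_i)$.

For $V\in\cK$ and $\rho'>\rho$, let $X_1$ be the spectral subspace of $M_V$ for $\{|\mu|>\rho'\}$ and $X_2$ the complementary one. Then $\Lambda^kL^2$ is the direct sum of the invariant subspaces $Y_i\cong\Lambda^iX_1\otimes\Lambda^{k-i}X_2$, $0\le i\le\min\{k,\dim X_1\}$, and
\begin{equation}\label{ext}
r(\Lambda^kM_V|_{Y_i})\le|\mu_1\cdots\mu_i|\,(\rho')^{k-i}.
\end{equation}

\begin{proposition}\label{GKp}
Let $k=1$ or $N=1$. On the set $\{V\in\cK\mid|\mu_k(V)|>\rho\}$ the multipliers $\mu_1,\dots,\mu_k$ are real and $\mu_1>\dots>\mu_k>|\mu_{k+1}|$. They have real unit eigenfunctions $\phi_1(V),\dots,\phi_k(V)$ depending continuously on $V$. Moreover $\phi_1(V)>0$, and $M_V^*$ has a positive eigenfunction for $\mu_1(V)$.
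\end{proposition}
\begin{proof}
Let $j\le k$ and take nonzero $v,w\ge0$ in $L^2(D_j)$. For bounded $V$ the Feynman--Kac formula reads $(\Lambda^jM_Vv,w)=\int e^{F_V}d\nu$, where $\nu$ is a positive measure on paths independent of $V$, and $F_V$ is linear in $V$. So this number is nonnegative and, by the Cauchy--Schwarz inequality,
$$0<(\Lambda^jM_0v,w)^2\le(\Lambda^jM_Vv,w)\,(\Lambda^jM_{-V}v,w).$$
The first inequality holds because $D_j$ is connected. By truncation and Lemma \ref{cont} these facts extend to all $V\in\cP$. Thus $\Lambda^jM_V$ is positivity improving.

Use \eqref{ext}, with $j$ for $k$ and $\rho'$ slightly below $|\mu_j|$. On $Y_i$, $i<j$, the spectral radius is less than $|\mu_1\cdots\mu_j|$. On the finite-dimensional space $Y_j$ the eigenvalues are the products $\mu_{i_1}\cdots\mu_{i_j}$, $i_1<\dots<i_j\le\dim X_1$. Proposition \ref{KR} therefore gives $\mu_1\cdots\mu_j>0$ and $|\mu_{j+1}|<|\mu_j|$. It also shows that $\phi_1\wedge\dots\wedge\phi_j$ has a strict sign on $D_j$. Choose the signs of $\phi_1,\dots,\phi_k$ successively so that all these products are positive. Nonnegativity of the products determines the $\phi_j$ and passes to limits, so continuity follows from Lemmas \ref{split}(iv) and \ref{spec}.
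\end{proof}

In particular, if $k=1$ or $N=1$, then $\mu_k$ is a continuous real function on $\cK$, and $m(V)\ge k$ if and only if $\mu_k(V)>1$.

\section{Deformations of nonresonant potentials}

Write $V\sim V'$ if $V$ and $V'$ are the ends of a polygonal line consisting of admissible nonresonant potentials.

\begin{theorem}\label{comps}
For admissible nonresonant $\alpha$ and $\omega$, one has $\alpha\sim\omega$ if and only if $n(\alpha,\omega)=0$.
\end{theorem}

The case $N\ge2$ rests on two lemmas, for which we fix the following setting. Let $c>\|\beta\|_{L^\infty}$ and let $V_0,V_1\in-c+C_c^\infty(Q)$ be nonresonant, with $m(V_0)$ and $m(V_1)$ positive and of equal parity. Put $V_s:=(1-s)V_0+sV_1$, and in these lemmas write $M_s:=M_{V_s}$.

We work in $X:=C_0(\R^N)$. The kernel of $M_s$ is positive, continuous in $(s,x,y)$ and bounded by $Ce^{-|x-y|^2/4T}$. So $M_s$ acts on finite measures, and $(s,y)\mapsto M_s\delta_y\in X$ is continuous. By Duhamel's formula $M_s=A+C_s$, where $A=e^{T(\Delta-c)}$ has norm less than $1$, while $C_s$ is compact on $X$, norm continuous in $s$, and maps $X$ into $X\cap L^2$. For $\mu\ge1$ the operator $(\mu-A)^{-1}$ preserves $X\cap L^2$, and $M_sL^2\subset X$. Hence the generalized eigenspaces of $M_s$ for $\mu\ge1$ are the same in $X$ and in $L^2$.

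For a finite set $Z\subset\R^N$ and a real matrix $\kappa=(\kappa_{yx})_{y,x\in Z}$ define
$$L(s,\kappa)v:=v-M_s\Big(v+\sum_{x,y\in Z}\kappa_{yx}v(x)\delta_y\Big),\qquad v\in X .$$
The kernel of $L(s,\kappa)$ describes the periodic solutions of an equation in which, once per period, the mass $\kappa_{yx}u(x)$ is added at $y$.

\begin{lemma}\label{imp}
For some finite $Z$ there is a path $\cC$ from $(0,0)$ to $(1,0)$ in $[0,1]\times[0,\infty)^{Z\times Z}$ along which $L(s,\kappa)$ is invertible.
\end{lemma}
\begin{proof}
We first find a path of matrices of arbitrary sign for an auxiliary operator, and then add a large positive matrix of rank one.

\emph{Step 1.} For $i=0,1$ the operator $(I-M_i)^{-1}M_i$ maps $\phi_1(V_i)$ to a negative function, because $\mu_1(V_i)>1$. So the functions $(I-M_i)^{-1}M_i\delta_y$ cannot all be nonnegative, and there are Dirac measures $g_i,h_i$ with
\begin{equation}\label{neg}
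\langle h_i,(I-M_i)^{-1}M_ig_i\rangle<0,\qquad i=0,1.
\end{equation}
Let $g_s$, $h_s$ be their linear interpolations. On $X\times\R$ consider
$$\tilde L(s,\kappa,\eta)(v,\xi):=\big(L(s,\kappa)v-\xi M_sg_s,\ \eta\xi-\langle h_s,v\rangle\big).$$
This is a compact perturbation of $J:=(I-A)\oplus1$. When it is invertible, we call $\deg(J^{-1}\tilde L)$ its sign. By \eqref{neg}, the Schur complement of $I-M_i$ in $\tilde L(i,0,\eta)$ is positive for all $\eta\ge0$. So these operators are invertible and, by Lemma \ref{deg}, have the sign $\sigma:=(-1)^{m(V_0)}=(-1)^{m(V_1)}$.

\emph{Step 2.} Fix $s$ and write $\tilde L(s,\kappa,0)=\tilde L_s-D\kappa E$, where $E(v,\xi):=v|_Z$ and $D\zeta:=(\sum_y\zeta_yM_s\delta_y,0)$. Suppose that $\tilde L(s,\kappa_0,0)$ is invertible and put $G:=E\tilde L(s,\kappa_0,0)^{-1}D$. Then $\tilde L(s,\kappa_0+\kappa,0)$ is invertible if and only if $\det(I-\kappa G)\ne0$, and the signs of the two operators differ by the sign of this determinant. If $G$ has rank $r\ge1$, an invertible linear change of $\kappa$ turns the determinant into $\det(I_r-\kappa')$, where $\kappa'$ is an $r\times r$ block of the new matrix. Since $GL_r(\R)$ has two components, each sign is then taken on a nonempty connected set of matrices. If $G=0$, only one sign occurs.

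We claim that for a suitable $Z$ there is such a $\kappa_0$ with $G\ne0$. Suppose first that $\tilde L_s$ is invertible. As $M_s=A+C_s$ is not of rank one, some $M_s\delta_y$ is not a multiple of $M_sg_s$. The first component of $\tilde L_s^{-1}(M_s\delta_y,0)$ is then nonzero at some $x$. Take $Z\supset\{x,y\}$ and $\kappa_0=0$.

Now suppose that $\tilde L_s$ is not invertible. A nonzero element $(v,\xi)$ of its kernel has $v\ne0$, so $E$ is injective on the kernel if $Z$ is large enough. Next let $(\nu,a)\in X^*\times\R$ annihilate the range of $\tilde L_s$ and all vectors $(M_s\delta_y,0)$. Then $M_s^*\nu=0$, hence $\nu=ah_s$ and $a\langle h_s,M_sg_s\rangle=0$. The kernel of $M_s$ is positive, so $(\nu,a)=0$. Thus $D$ maps onto the cokernel of $\tilde L_s$ if $Z$ is large enough. We can therefore choose $\kappa$ so that $D\kappa E$ maps the kernel onto a complement of the range. A small nonzero multiple $\kappa_0$ of $\kappa$ makes $\tilde L(s,\kappa_0,0)$ invertible, and $G\ne0$ because $\det(I+\kappa_0G)=0$. The claim is proved.

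\emph{Step 3.} The occurrence of both signs persists for nearby $s$ and for larger $Z$. By compactness one set $Z$, which we take to contain the supports of $g_i,h_i$, serves for all $s\in[0,1]$. Consider the set of $(s,\kappa)$ for which $\tilde L(s,\kappa,0)$ is invertible with sign $\sigma$. It is open in $[0,1]\times\R^{Z\times Z}$ and has a nonempty connected fibre over each $s$. Hence it is connected, and it contains a path $\cC_0$ from $(0,0)$ to $(1,0)$.

Add a small positive multiple of $\sum_{z\in Z}\delta_z$ to $g_s$ and $h_s$, keeping \eqref{neg} and the invertibility along $\cC_0$. The matrix $\Pi_s:=(g_s(\{y\})h_s(\{x\}))_{y,x}$ now has positive entries. Choose $\eta>0$ so small that, along $\cC_0$, the operator $\tilde L(s,\kappa,\eta)$ is invertible and $\kappa+\Pi_s/\eta$ has positive entries. Eliminating $\xi$ shows that, for any $\eta>0$, the invertibility of $\tilde L(s,\kappa,\eta)$ is equivalent to that of $L(s,\kappa+\Pi_s/\eta)$. In particular $L(i,\theta\Pi_i)$ is invertible for all $\theta\ge0$, by \eqref{neg}. The path $\cC$ consists of $\{(s,\kappa+\Pi_s/\eta)\mid(s,\kappa)\in\cC_0\}$ and the two segments $\{(i,\theta\Pi_i)\mid0\le\theta\le1/\eta\}$.
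\end{proof}

Next we imitate the point interactions by potentials. Producing a fast gradient flow from a potential by conjugation is an idea from bilinear control; see Beauchard and Pozzoli \cite{BP} for the Schr\"odinger equation.

\begin{lemma}\label{real}
If $N\ge2$, then $V_0\sim V_1$.
\end{lemma}
\begin{proof}
\emph{Step 1: transport along thin tubes.} Number the pairs in $Z\times Z$ as $(x_j,y_j)$ and write $\kappa_j:=\kappa_{y_jx_j}$. Let $\eps\in(0,1)$. Since $N\ge2$, there are $x_j',y_j'$ within $\eps$ of $x_j,y_j$ such that $x_i'-x_j'$ and $y_i'-y_j'$ are linearly independent for $i\ne j$. Let $\chi$ increase from $0$ to $1$ with $\chi'\in C_c^\infty(0,\frac12)$. The points $\gamma_j(t):=x_j'+\chi(t)(y_j'-x_j')$ never collide. Take $\zeta\in C_c^\infty(\R^N)$ equal to $1$ near $0$ and put
$$\varphi(t,x):=\sum_j\zeta\Big(\frac{x-\gamma_j(t)}r\Big)\,\dot\gamma_j(t)\cdot(x-\gamma_j(t)).$$
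Let $\Psi_\theta$ be the time-one flow of $\theta\nabla\varphi$. For small $r>0$ we have $\nabla\varphi(t,\gamma_j(t))=\dot\gamma_j(t)$, so $\Psi_1(x_j')=y_j'$. Moreover, for small $r$ all $\Psi_\theta$ equal the identity outside a set of measure less than $\eps$, contained in a ball independent of $\eps$. Choose smooth probability densities $\varrho_j$ supported in $B(y_j',\eps)\cap\Psi_1(B(x_j',\eps))$. For $\pi=(s,\kappa,\theta)$ in the compact connected set
$$\cC':=(\cC\times\{1\})\cup(\{(0,0),(1,0)\}\times[0,1])$$
put $a_\kappa:=1+\sum_j\kappa_j\varrho_j\ge1$ and $J_\pi v:=a_\kappa\cdot(v\circ\Psi_\theta^{-1})$.

We claim that for small $\eps$ no operator $M_sJ_\pi$, $\pi\in\cC'$, has a nonzero fixed point in $X$. Otherwise there are $\eps_n\to0$, $\pi_n\to(s,\kappa,\theta)$ and fixed points $v_n$ with $\|v_n\|_X=1$. The functions
$$\nu_n:=J_{\pi_n}v_n-v_n=(v_n\circ\Psi_{\theta_n}^{-1}-v_n)+\sum_j\kappa_{n,j}\,\varrho_j\cdot(v_n\circ\Psi_1^{-1})$$
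are bounded in $L^1$ and supported in a fixed ball. Since $(I-A)v_n=C_{s_n}v_n+M_{s_n}\nu_n$, we may assume that $v_n\to v$ in $X$. The first term of $\nu_n$ has $L^1$ norm at most $2\eps_n$, and the second tends weakly to the measure $\sum_j\kappa_jv(x_j)\delta_{y_j}$. So $L(s,\kappa)v=0$, contrary to Lemma \ref{imp}. Fix $\eps$ as in the claim.

\emph{Step 2: fast transport.} Take $\zeta_1\in C_c^\infty(\frac12,1)$ with integral $1$. Let $\tau>0$ be so small that $V_s=-c$ for $t\in[0,\tau]$. On $Q$ put
$$\Phi:=\frac\theta{2\tau}\varphi(t/\tau,x),\qquad W:=\frac1\tau\zeta_1(t/\tau)\log a_\kappa(x),$$
and consider
\begin{equation}\label{drift}
u_t=\Delta u-2\nabla\Phi\cdot\nabla u+(V_s+W)u .
\end{equation}
For $t\in[0,1]$ the function $w(t):=u(\tau t)$ solves
$$w_t=\tau(\Delta-c)w-\theta\nabla\varphi\cdot\nabla w+\zeta_1(t)(\log a_\kappa)w .$$
Denote the time-one map of this equation by $J_{\pi,\tau}$, so that $J_{\pi,0}=J_\pi$. By the maximum principle its solution operators are bounded in $X$ uniformly in $\pi$ and $\tau$. For data in $C_c^\infty$, the solution with $\tau=0$ is smooth and satisfies the equation with $\tau>0$ up to a uniform error $O(\tau)$. Hence $J_{\pi,\tau}v\to J_\pi v$ as $\tau\to0$, uniformly in $\pi$, for each $v\in X$.

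Suppose that \eqref{drift} has periodic solutions $u_n$ with $\|u_n(0)\|_X=1$, for some $\tau_n\to0$ and $\pi_n\to\pi\in\cC'$. They are uniformly bounded, and they solve $u_t=\Delta u-cu$ outside a fixed ball $B(0,R)$. Compare them with $Ce^{-\sqrt c(x\cdot e-R)}+Ce^{-ct}$ on the half-spaces $\{x\cdot e>R\}$, $|e|=1$. By periodicity this gives $|u_n|\le Ce^{-\sqrt c(|x|-R)}$. By interior estimates near $t=T$, the functions $u_n(0)=u_n(T)$ are equicontinuous. So we may assume that $u_n(0)\to v\ne0$ in $X$, and then $u_n(\tau_n)\to J_\pi v$. On $[\tau_n,T]$ equation \eqref{drift} is \eqref{L} with $V=V_{s_n}$, and $u_n(\tau_n)-e^{\tau_n(\Delta-c)}J_\pi v\to0$. It follows that $u_n(T)-M_{s_n}J_\pi v\to0$. Thus $v=M_sJ_\pi v$, contrary to Step 1. We can therefore fix $\tau$ so that \eqref{drift} has no nonzero periodic solution in $X$ for any $\pi\in\cC'$.

\emph{Step 3: removing the drift.} The substitution $u=e^\Phi z$ turns \eqref{drift} into \eqref{L} for $z$, with the potential
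$$V^\pi:=V_s+W+\Delta\Phi-|\nabla\Phi|^2-\Phi_t .$$
Periodic $L^2$-solutions for $V^\pi$ take values in $X$, so $V^\pi$ is nonresonant. These potentials equal $-c$ outside a fixed ball and depend continuously on $\pi$ in $L^\infty(Q)$. They form a connected subset of some $\cK$ containing $V^{(i,0,0)}=V_i$. Now note that, by Corollary \ref{cpt},
\begin{equation}\label{open}
\begin{array}{c}\text{if $U_n\to U$ in $\cK$ and $U$ is nonresonant,}\\ \text{then the whole segment $[U_n,U]$ is nonresonant for large $n$.}\end{array}
\end{equation}
So the classes of $\sim$ are open in $\cK$, and a connected set of nonresonant potentials in $\cK$ lies in one class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comps}]
Along a nonresonant segment $\mu_1$ never equals $1$, and for $N=1$ neither does any $\mu_k$. The parity of $m$ is constant on the segment by Lemmas \ref{deg} and \ref{split} and homotopy invariance. So $\alpha\sim\omega$ implies $n(\alpha,\omega)=0$.

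Conversely, let $n(\alpha,\omega)=0$. If $m(\alpha)=m(\omega)=0$, then $r(M_\alpha)<1$ and $r(M_\omega)<1$, and \eqref{comp} gives $\alpha\sim\min\{\alpha,\omega\}\sim\omega$.

In the other cases we use \eqref{open} to replace $\alpha,\omega$ by equivalent potentials. Truncation allows us to assume that $|\alpha|,|\omega|,|\beta|\le H$ for some constant $H>0$. Then, for any given $c>H$, we may redefine $\alpha$ and $\omega$ as $-c$ outside a sufficiently large ball. If $N\ge2$, we further approximate $\alpha+c$ and $\omega+c$, boundedly and a.e., by functions in $C_c^\infty(Q)$ supported in a fixed bounded set. Lemma \ref{real} then completes the proof.

Let $N=1$ and $m(\alpha)=m(\omega)=k\ge1$. Choose above $c>2kH+\nu$, where $\nu$ is the first Dirichlet eigenvalue of $D_k\cap(-1,1)^k$, and take a ball containing $(-1,1)$. Put $V_s:=(1-s)\alpha+s\omega$ and apply Section 4 with $-c$ in place of $\beta$. Comparison with the Dirichlet problem in $D_k\cap(-1,1)^k$ gives $r(\Lambda^kM_{V_s})\ge e^{-(kH+\nu)T}$. Also $\|M_{V_s}\|\le e^{HT}$. If $\mu_k(V_s)\le\rho':=e^{(H-c)T}$, then \eqref{ext} would give $r(\Lambda^kM_{V_s})\le e^{(kH-c)T}$, a contradiction. By Proposition \ref{GKp} there is therefore a continuous function $s\mapsto\lambda_s$ with $\lambda_0=\lambda_1=0$ and
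$$\max\{\rho',\mu_{k+1}(V_s)\}<e^{\lambda_sT}<\mu_k(V_s).$$
The potentials $V_s-\lambda_s$ are nonresonant and uniformly bounded, and outside the ball they equal $-c-\lambda_s<-H\le\beta$. So they form a path in some $\cK$, and $\alpha\sim\omega$.
\end{proof}

\section{An equation with exactly one nontrivial solution}

We need some time-independent resonant potentials. Let $L_1=L_2=\pi/2$ and $L_i=\pi/4$ for $i\ge3$, and put
$$V^*(x):=\lambda-K\sum_{i=1}^N\mathbf 1_{\{|x_i|>L_i\}}.$$
The variables separate. As $K\to\infty$, the $j$-th eigenvalue of $-d^2/dx^2+K\mathbf 1_{\{|x|>L\}}$ tends to $(j\pi/2L)^2$. So for large $K$ and suitable $\lambda$, the potential $V^*+1$ is admissible, $0$ is isolated in the spectrum of $\Delta+V^*$, and we can arrange either of the following.
\begin{itemize}
\item[(A)] The kernel of $\Delta+V^*$ is spanned by one function, which is nonzero a.e., and $m(V^*)=k-1$. Here $k=1$, or $N=1$ and $k\ge1$ is arbitrary.
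\item[(B)] $N\ge2$, the kernel is two-dimensional, and $m(V^*)$ is $1$ or $4$, as we wish. For this use the levels $1^2+2^2$ and $1^2+3^2$ in $(x_1,x_2)$, and the ground state in the other variables.
\end{itemize}

\begin{proposition}\label{one}
Let $N\ge2$ and let $V^*$ be as in {\em(B)}. There are a ball $B$, a function $f_0(x,u)$ and a stationary solution $u^*$ of $u_t=\Delta u+f_0(x,u)$, with $u^*\ne0$ a.e., such that the following hold.

{\em(i)} $f_0$ is piecewise affine and uniformly Lipschitz in $u$, and $f_0=V^*u$ for $x\notin B$. Uniformly in $x$, one has $f_0=\alpha'u$ for small $|u|$ and $\partial_uf_0=\omega'$ for large $|u|$.

{\em(ii)} $\alpha'$ and $\omega'$ are nonresonant, $m(\alpha')=m(V^*)$ and $m(\omega')=m(V^*)+1$.

{\em(iii)} Every periodic $u\in\cW$ with $e:=u_t-\Delta u-f_0(x,u)\in L^2(Q)$ satisfies
\begin{equation}\label{est}
\min\{\|u\|_{L^2(Q)},\|u-u^*\|_{L^2(Q)}\}\le C\|e\|_{L^2(Q)}.
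\end{equation}
In particular $0$ and $u^*$ are the only periodic solutions.
\end{proposition}
\begin{proof}
\emph{Step 1: a planar model.} Let $h(r)$ equal $r+6$, $-r$ and $r-2$ on $(-\infty,-3]$, $[-3,1]$ and $[1,\infty)$, respectively. Put $\tilde h(r):=h(r)+2\min\{r,|r-1|\}$, $h_{\pm1}:=h$, $h_0:=-2\tilde h$, and
$$F(\xi):=\sum_{j=-1}^1h_j(\xi_1+j\xi_2)\,(1,j),\qquad\xi\in\R^2 .$$
The equation $F(\xi)=0$ means that $h(\xi_1+\xi_2)=h(\xi_1-\xi_2)=\tilde h(\xi_1)$. For $\xi_2=0$ it gives $\xi_1\in\{0,1\}$. For $\xi_2\ne0$ the common value $a$ must lie in $[-1,3]$, and $\xi_1\pm\xi_2$ must be two of the numbers $a-6$, $-a$, $a+2$. So $\xi_1\in\{-3,a-2,1\}$. The first two cases fail, because $\tilde h(-3)=-3$ and $\tilde h(a-2)\le a-2$. In the third, $a=\tilde h(1)=-1$, so $-a=a+2$ and $\xi_2=0$. Thus the zeros of $F$ are $(0,0)$ and $(1,0)$.

Near each zero $F$ is positively homogeneous of degree one in the displacement. Moreover $F(\xi)=(-4\xi_1,-2\xi_2)$ near $0$, and $F(\xi)=(-4\xi_1,2\xi_2)+O(1)$ on $\R^2$. Hence, with some $c_0>0$,
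\begin{equation}\label{model}
|F(\xi)|\ge c_0d(\xi),\qquad d(\xi):=\min\{|\xi|,|\xi-(1,0)|\}.
\end{equation}

\emph{Step 2: the equation.} Let $\psi_1$ be a product eigenfunction in the kernel of $\Delta+V^*$, positive on a closed ball $\bar B$ inside the box $\{|x_i|<L_i\}$. Complete it to a basis by $\psi_2$. After subtracting a multiple of $\psi_1$ and scaling, $\psi_2/\psi_1$ takes all values in $(-2,2)$ on $B$. For small $\eta>0$ choose bounded $w_j\ge0$, $j=-1,0,1$, supported in $B\cap\{|\psi_2/\psi_1-j|<\eta\}$, with
$$\int w_j\psi_1^2=1,\qquad\int w_j\psi_1\psi_2=j .$$
Since $F(1,0)=0$, the function $g^*:=\sum_jh_j(1)w_j\psi_1$ is orthogonal to the kernel. Let $y\in H^2$ be the solution of $(\Delta+V^*)y=-g^*$ orthogonal to the kernel; it is continuous. For small $\eps>0$ the function $u^*:=\psi_1+\eps y$ is positive on $\bar B$, and we put
$$g(x,u):=\sum_jw_j\psi_1\,h_j(u/u^*),\qquad f_0:=V^*u+\eps g,$$
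with $g=0$ outside $B$. Then (i) holds, and $u^*$ is a solution because $g(\cdot,u^*)=g^*$. The complement of $\bar B$ and the hyperplanes $|x_i|=L_i$ has finitely many components. On each of them $u^*$ is analytic and, for small $\eps$, not identically zero. So $u^*\ne0$ a.e.

In the basis $\psi_1,\psi_2$, the quadratic forms of $(\alpha'-V^*)/\eps$ and $(\omega'-V^*)/\eps$ on the kernel tend, as $\eps\to0$, to $\operatorname{diag}(-4,-2)+O(\eta)$ and $\operatorname{diag}(-4,2)+O(\eta)$. First order perturbation theory for the double eigenvalue $0$ gives (ii).

\emph{Step 3: the estimate.} Here all norms are those of $L^2(Q)$. Put $L:=\partial_t-\Delta-V^*$ and write $u=\xi_1u^*+\xi_2\psi_2+z$, with $z$ orthogonal to $\psi_1,\psi_2$ in $L^2(Q)$. Fourier series in $t$ give $\|z\|\le C\|Lz\|$. We have $Lz=\eps(g(\cdot,u)-\xi_1g^*)+e$. Since $|h_j(r)-rh_j(1)|\le C\min\{|r|,|r-1|\}$ and $|\xi_2|\le d(\xi)$, we obtain for small $\eps$
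$$\|z\|\le C_\eta(\eps\,d(\xi)+\|e\|).$$
Testing the equation for $u$ with $\psi_i$ gives $|\int_Qg(\cdot,u)\psi_i|\le C\|e\|/\eps$. On the other hand, by the choice of $w_j$,
$$\Big|\frac1T\int_Qg(\cdot,u)\psi_i-F_i(\xi)\Big|\le(C\eta+C_\eta\eps)|\xi_2|+C_\eta\|z\|,\qquad i=1,2,$$
with $C$ independent of $\eta$. Fix first $\eta$ and then $\eps$ small. Then \eqref{model} yields $d(\xi)+\|z\|\le C'\|e\|$, which implies \eqref{est}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (a). Enlarge $l$ and $b$ in \eqref{F} so that they define a set $\cK$ containing $\omega_\pm$. We begin with the classical splitting of $f$ into a term with a variable coefficient and a bounded remainder. Put $\eta:=e^{-|x|}/l$, and let $q(t,x,u)$ be the point of $[-l,\beta+b]$ nearest to $uf/\max\{u^2,\eta^2\}$. Then $q$ and $h:=f-qu$ are Carath\'eodory functions. Considering $|u|\ge\eta$ and $|u|<\eta$ separately, we get $|h|\le\bar g:=g_0+2e^{-|x|}$.

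For $\theta\in[0,1]$ and $(u,v)\in L^2(Q)\times L^2$ put $V:=\theta q(\cdot,u)+(1-\theta)\omega_+$, $g:=\theta h(\cdot,u)$ and
$$H_\theta(u,v):=(S_V(v',g),v'),\qquad v':=(I-A_V)^{-1}\big(C_Vv+S_V(0,g)(T)\big).$$
The set $\cK$ is compact and $\{|g|\le\bar g\}$ is weakly compact. So, by Lemmas \ref{cont} and \ref{split}, $H$ is a completely continuous homotopy. Its fixed points are the pairs $(u,u(0))$ where $u$ is a periodic solution of $u_t=\Delta u+Vu+g$. For $\theta=1$ this is \eqref{P}.

Suppose that the fixed points are unbounded. By \eqref{Lions} there are fixed points with $r_n:=\|u_n(0)\|\to\infty$. By Corollary \ref{cpt} we may assume that $u_n/r_n\to z$ a.e., where $z$ is a nonzero periodic solution of \eqref{L} with $V=\lim V_n$. On $\{z\ne0\}$ we have $|u_n|\to\infty$, so $\omega_-\le V\le\omega_+$ there by \eqref{Fatou}. Redefining $V:=\omega_+$ elsewhere, we contradict (a). The map $H_0$ is linear and has no nonzero fixed point. Hence $I-H_1$ has degree $\pm1$ on large balls, and (b) follows.

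If (a) fails, take a resonant $V$ between $\omega_-$ and $\omega_+$. The range of $I-M_V$ is a proper closed subspace. The range of $g\mapsto S_V(0,g)(T)$ on $\cV'$ contains $H^1$, as the functions $u=tv/T$ show. By density there is $g\in L^2(Q)$ with $S_V(0,g)(T)$ outside the range of $I-M_V$. For $f=Vu+g$, problem \eqref{P} has no solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $q:=f/u$ for $u\ne0$ and $q:=\alpha$ for $u=0$. Then $u\mapsto q(\cdot,u)$ is continuous from $L^2(Q)$ to a set $\cK$ containing $\alpha$ and $\omega$. For $R>0$ and $s\in[0,R+1]$ define
$$V(s,u):=(1-\theta)q(\cdot,su)+\theta\omega,\qquad\theta:=(s-R)^+,$$
so that $V(0,u)=\alpha$ and $V(R+1,u)=\omega$. Call $(s,u)$ a \emph{normalized pair} if $u$ is a periodic solution of \eqref{L} with $V=V(s,u)$ and $\|u(0)\|=1$.

We can fix $R$ so that every normalized pair has $s<R$. Otherwise there would be such pairs with $s_n\ge R_n\to\infty$. Corollary \ref{cpt} would give a limit $u\ne0$, the potentials would tend to $\omega$ a.e. on $\{u\ne0\}$, and $\omega$ would be resonant. Also $s\ne0$, since $\alpha$ is nonresonant. So each normalized pair gives a nontrivial solution $su$ of \eqref{P}, and $V(s,u)=q(\cdot,su)$.

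\emph{Assertions {\em(i)} and {\em(iii)}.} Let $k=1$ or $N=1$, and suppose that
$$\min\{m(\alpha),m(\omega)\}<k\le\max\{m(\alpha),m(\omega)\}.$$
Then $\sigma:=\sgn(\mu_k(\alpha)-1)=-\sgn(\mu_k(\omega)-1)\ne0$. Let $\Pi$ be the nearest point retraction of $\R$ onto $[0,R+1]$. For either choice of sign consider the map
$$(s,u)\mapsto\Big(\Pi\big(s+\sigma(\mu_k(V)-1)\big),\ \pm\frac{\mu_k(V)-\rho}{1-\rho}\,S_V(\phi_k(V),0)\Big),\qquad V=V(s,u),$$
of $[0,R+1]\times L^2(Q)$ into itself. The second component is read as $0$ if $\mu_k(V)=\rho$. By Proposition \ref{GKp} the map is continuous, and its range is relatively compact because $\cK$ is compact. Schauder's theorem gives a fixed point. The choice of $\sigma$ excludes $s=0$ and $s=R+1$. So $\mu_k(V)=1$ and the fixed point is a normalized pair.

We have found solutions $u_k^\pm$ such that, for $V=q(\cdot,u_k^\pm)$, one has $\mu_k(V)=1$ and $\pm u_k^\pm(0)$ is a positive multiple of $\phi_k(V)$. The solution determines $V$, hence $k$ by simplicity, and hence the sign. So all these solutions are distinct, which proves (iii). The evolution of \eqref{L} over any time interval is positivity improving, so $\pm u_1^\pm>0$. This proves (i).

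\emph{Assertion {\em(ii)}.} We remove the principal multiplier. Fix $\rho_1\in(\rho,1)$, let $P_V$ be the spectral projection onto $\phi_1(V)$, and put
$$\tilde M_V:=M_V-(\mu_1(V)-\rho_1)^+P_V,\qquad K_V:=(I-A_V)^{-1}(\tilde M_V-A_V),$$
where $\tilde M_V=M_V$ if $\mu_1(V)\le\rho_1$. By Lemmas \ref{split} and \ref{spec} and Proposition \ref{GKp}, the map $(V,v)\mapsto K_Vv$ is completely continuous.

If $K_Vv=v\ne0$, then $\tilde M_Vv=v$. This forces $\mu_1(V)>\rho_1$, $P_Vv=0$ and $M_Vv=v$. So $v$ is orthogonal to a positive eigenfunction of $M_V^*$, and it changes sign. For $V\in\{\alpha,\omega\}$, Lemma \ref{deg} gives $\deg(I-K_V)=(-1)^{(m(V)-1)^+}$. By the hypothesis of (ii) these two numbers differ.

Take $C$ with $\|S_V(v,0)\|_{L^2(Q)}\le C\|v\|$ on $\cK$. On the set $\{\|u\|_{L^2(Q)}\le C+1,\ \|v\|\le1\}$ consider the compact homotopy
$$(u,v)\mapsto(S_V(K_Vv,0),K_Vv),\qquad V=V(s,u),\quad s\in[0,R+1].$$
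At its ends it is linear and triangular, with degrees $\deg(I-K_\alpha)\ne\deg(I-K_\omega)$. So for some $s$ it has a fixed point on the boundary, and necessarily $\|v\|=1$. Then $(s,u)$ is a normalized pair and $u(0)=v$ changes sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} it suffices to find $f$ with at most $n(\alpha,\omega)$ nontrivial solutions.

\emph{Step 1: the construction.} If $n(\alpha,\omega)$ is even, put $\alpha':=\omega':=\alpha$, $f_0:=\alpha u$ and $u^*:=1$. If it is odd, then $N\ge2$, and we take $f_0,u^*,\alpha',\omega'$ from Proposition \ref{one}. Here we choose $m(V^*)=4$ if $m(\alpha)$ is positive and even, and $m(V^*)=1$ otherwise.

Call a short segment $[V^*-\eps,V^*+\eps]$, with $V^*$ as in (A), a \emph{crossing}. Its only resonant point is $V^*$, and the values of $m$ at its ends are $k-1$ and $k$. By Theorem \ref{comps} we can join $\alpha$ to $\alpha'$, and $\omega'$ to $\omega$, by admissible polygonal lines which together contain $\lfloor n(\alpha,\omega)/2\rfloor$ crossings and are nonresonant elsewhere. Parametrize them piecewise affinely as $V_s$, $s<0$, and $V_s$, $s>0$, so that $V_s=\alpha$ near $-\infty$, $V_s=\alpha'$ on $[-1,0)$, $V_s=\omega'$ on $(0,1]$ and $V_s=\omega$ near $+\infty$. Each crossing is traversed once, with constant speed. Put $U_s:=V_s-\alpha'$ for $s<0$, $U_s:=V_s-\omega'$ for $s>0$, and $U_0:=0$. For $\delta>0$ define
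$$f(t,x,u):=f_0(t,x,u)+U_{\delta\log|u/u^*(x)|}(t,x)\,u,\qquad f(t,x,0):=0 .$$
Write $s=\delta\log|u/u^*|$. Up to bounded terms with bounded support, $f/u$ equals $V_s$ and $\partial_uf$ equals $V_s+\delta\dot U_s$, and $|\dot U_s|\le l$ for some $l\in\cP$. So $f$ is Lipschitz in $u$ and satisfies \eqref{F0}, with bounds independent of $\delta$. Increasing $\beta$ by a small constant, which keeps $\rho<1$, we find one set $\cK$ containing all difference quotients of $f$ for all small $\delta$. In the odd case $u^*$ solves \eqref{P}, since $U_s=0$ for $|s|\le1$.

\emph{Step 2: the possible limits.} Let $u_n$ be nontrivial solutions for $\delta=\delta_n\to0$. Put $r_n:=\|u_n(0)\|$, $s_n:=\delta_n\log r_n$ and $z_n:=u_n/r_n$. By Corollary \ref{cpt}, along a subsequence $z_n\to z$ in $\cE$ and a.e., $r_n\to r\in[0,\infty]$ and $s_n\to s\in[-\infty,\infty]$. On $\{z\ne0\}$ we have $\delta_n\log|u_n/u^*|\to s$ a.e.

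If $0<r<\infty$, then $s=0$ and $rz$ is a nontrivial periodic solution for $f_0$. So we are in the odd case and $u_n\to u^*$. Otherwise $z$ is a periodic solution of \eqref{L} with $V=V_s$, where $V_0$ means $\alpha'$ or $\omega'$. Then $V_s$ is the midpoint of a crossing, and $z$ is one of the two unit vectors of $\mathrm{Ker}(\Delta+V_s)$.

Altogether there are $n(\alpha,\omega)$ possible limits. If the number of nontrivial solutions exceeded $n(\alpha,\omega)$ for some sequence $\delta_n\to0$, we would get solutions $u_n\ne\tilde u_n$ with the same limit. We now exclude this.

\emph{Step 3: the limit $u^*$.} We may assume that $u_n\ne u^*$. The functions $(u_n-u^*)/\|u_n(0)-u^*\|$ solve \eqref{L} with difference quotients of $f$ as potentials. By Corollary \ref{cpt} a subsequence converges to some $y\ne0$. At almost every point, $f=f_0$ between $u^*$ and $u_n$ for large $n$. So $y$ is a periodic solution of $y_t=\Delta y+f_0'(x,u^*;y)$, where the last term is the one-sided derivative in the direction $y$. Apply \eqref{est} to $u^*+\theta y$ and let $\theta\to0^+$. The right-hand side is $o(\theta)$, so $y=0$, a contradiction.

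\emph{Step 4: a limit at a crossing.} Now $s_n,\tilde s_n\to s$ with $|s|>1$, and $z_n,\tilde z_n\to z$ with $z\ne0$ a.e. Near $s$ the derivative $\dot U$ is a constant $\lambda\ne0$. Put $G_n(\sigma,w):=e^{-\sigma/\delta_n}f(t,x,e^{\sigma/\delta_n}w)$, so that $z_n$ solves the equation with the nonlinearity $G_n(s_n,\cdot)$. Then
$$\partial_\sigma G_n(\sigma,w)=\dot U_{\sigma+\delta_n\log|w/u^*|}\,w+\delta_n^{-1}e^{-\sigma/\delta_n}(u\,\partial_uf_0-f_0)\big|_{u=e^{\sigma/\delta_n}w}.$$
The function $u\,\partial_uf_0-f_0$ vanishes in the even case. In the odd case its modulus is at most $C\min\{1,|u|^{1+2/N}\}\mathbf 1_B$, by Proposition \ref{one}(i). For $|\sigma|\ge1$ the last term above is therefore bounded by $o(1)(1+|w|^{1+2/N})\mathbf 1_B$. As $(z_n)$ is bounded in $L^{2+4/N}(Q)$ and converges in $\cV$, it follows that
$$G_n(s_n,z_n)-G_n(\tilde s_n,z_n)=(s_n-\tilde s_n)g_n,\qquad g_n\to\lambda z\ \text{ in }\cV'.$$
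Furthermore $G_n(\tilde s_n,z_n)-G_n(\tilde s_n,\tilde z_n)=W_n(z_n-\tilde z_n)$, where $W_n\in\cK$ is a difference quotient of $f$, taken to be $V_s$ where $z_n=\tilde z_n$. Since $z\ne0$ a.e., we have $W_n\to V_s$ a.e.

Put $d_n:=|s_n-\tilde s_n|+\|z_n(0)-\tilde z_n(0)\|$. It is positive, by uniqueness for the linear Cauchy problem. By Corollary \ref{cpt} we may assume that $(s_n-\tilde s_n)/d_n\to a$ and $(z_n-\tilde z_n)/d_n\to y$, where $y$ is periodic and
$$y_t=\Delta y+V_sy+a\lambda z,\qquad|a|+\|y(0)\|=1 .$$
Testing with $z$ gives $a=0$, so $y(0)$ is a multiple of $z$. But $(z_n(0)-\tilde z_n(0),z_n(0)+\tilde z_n(0))=0$, whence $(y(0),z)=0$. Thus $y(0)=0$, a contradiction.
\end{proof}

\begin{remark}\label{last}
Suppose that $\beta=-a$ and that $\alpha,\omega$ are the linearizations of a function satisfying the standing assumptions of \cite{CL}. The potentials used above arise from $\alpha$, $\omega$ and from bounded functions smooth in $t$ by truncations and convex combinations. So they are H\"older in $t$ in the sense of \cite{CL}, and $l$, $b$ can be chosen independent of $t$. The formula for $\partial_uf$ then shows that, for small $\delta$, our $f$ satisfies the standing assumptions of \cite{CL} with $a/2$ in place of $a$. Thus $n(\alpha,\omega)$ is the exact minimum in that smaller class as well. In particular, every pair $\alpha,\omega$ covered by \cite[Theorem 1.2]{CL} is covered by Theorem \ref{T2}.
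\end{remark}

\end{document}
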